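# Grothendieck groups of orbit categories without enhancements, and exotic cluster categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barot, Kussin and Lenzing computed the Grothendieck groups of certain cluster categories for every admissible triangulated structure, and suspected that such a structure need not be unique. We extend their formula to every triangulated hull of every orbit category $\mathcal D/F$ with $\mathcal D$ idempotent complete, without assuming finiteness or an enhancement. We also confirm their suspicion. In characteristic two, the cluster category of every tame hereditary or tubular algebra has infinitely many admissible structures that are neither algebraic nor topological.

## 1. Results

Let $\mathcal D$ be an essentially small triangulated category with suspension $\Sigma$, and let $F$ be an exact autoequivalence. As usual, we may assume that $F$ is an automorphism. The orbit category $\mathcal D/F$ has the objects of $\mathcal D$ and the morphism groups
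$$(\mathcal D/F)(X,Y)=\bigoplus_{i\in\mathbb Z}\mathcal D(X,F^iY).$$
Elements of the $i$-th summand have *weight* $i$. Weights add under composition.

A triangulated structure on $\mathcal D/F$ is *admissible* if the projection $\pi:\mathcal D\to\mathcal D/F$ is exact. More generally, a *hull* of $\mathcal D/F$ is any triangulated category $\mathcal T$ containing $\mathcal D/F$ as a full subcategory, such that $\pi:\mathcal D\to\mathcal T$ is exact and $\mathcal T$ is generated by $\mathcal D/F$ under shifts and cones. We do not adjoin direct summands.

Cluster categories arise for $F=\tau^{-1}\Sigma$. In that case $\operatorname{Coker}(1-F)=\operatorname{Coker}(1+\Phi)$ on $K_0(\mathcal D)$, where $\Phi$ is the Coxeter transformation.

### Previous results

Barot, Kussin and Lenzing [BKL] proved that the cluster category of an algebra $A$ has Grothendieck group $\operatorname{Coker}(1+\Phi)$, for every admissible structure, in three cases: $A$ is representation-finite hereditary, tubular, or canonical with an even weight. Later work goes in three directions.

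* **Cluster tilting.** Palu [P] treated all hereditary algebras, for the structure constructed by Keller [K]. Fedele [F] gave a presentation of $K_0$ that needs no enhancement. It requires Hom-finiteness, a Serre functor and a locally bounded cluster tilting subcategory. These hypotheses hold for cluster categories of hereditary and canonical algebras, but not for general orbit categories.
* **Particular orbit categories.** Saito [S] treated periodic derived categories. Chang, Murphy and Zhou [CMZ] obtained partial results for repetitive cluster categories of types $A$ and $D$.
* **Enhanced categories.** The twisted Bass–Heller–Swan theorem of Kirstein and Kremer [KK] implies $K_0(\mathcal T)=\operatorname{Coker}(1-F)$ when $(\mathcal D,F)$ comes from an idempotent complete stable $\infty$-category with an autoequivalence and $\mathcal T$ is the hull built from that enhancement.

### New results

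The first theorem needs neither cluster tilting nor enhancements.

**Theorem A.** *Let $\mathcal D$ be idempotent complete, let $F$ be any exact autoequivalence, and let $\mathcal T$ be any hull of $\mathcal D/F$. Then every object of $\mathcal T$ is the cone of a single morphism of $\mathcal D/F$, and the sequence*
$$K_0(\mathcal D)\xrightarrow{1-F}K_0(\mathcal D)\xrightarrow{\ \pi\ }K_0(\mathcal T)\to0$$
*is exact.*

In particular, the formula of [BKL] holds for every admissible structure on every cluster category, higher cluster category or repetitive cluster category, with the appropriate $F$. For example, by the cokernel computations in [BKL], it gives $(\mathbb Z/2)^2$ for canonical algebras with only odd weights, and $\mathbb Z/2$ for cluster tubes of odd rank.

The introduction of [BKL] says: "We suspect that an admissible triangulated structure for $\mathcal C$ may not be unique." The second theorem confirms this. Say that a triangulated category *has a model* if it is triangle equivalent to a full triangulated subcategory of the homotopy category of a stable $\infty$-category. Algebraic and topological triangulated categories have models.

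**Theorem B.** *Let $k$ be algebraically closed of characteristic $2$. Let $\mathcal C$ be the cluster category of a domestic or tubular weighted projective line over $k$, equivalently of a connected tame hereditary algebra or a tubular algebra. There are pairwise distinct triangulated structures $\mathcal S_c$ $(c\in k)$ on $\mathcal C$ with the following properties.*

1. *They all have the standard suspension, and they all contain the image of every distinguished triangle of the derived category.*
2. *$\mathcal S_0$ is Keller's structure.*
3. *For $c\ne0$, the triangulated category $(\mathcal C,\mathcal S_c)$ has no model.*

Thus results about enhanced categories do not cover all admissible structures, even for the Kronecker quiver. We do not decide uniqueness in other characteristics or in wild type.

Keller and Reiten [KR] proved that an *algebraic* Hom-finite 2-Calabi–Yau category over an algebraically closed field, having a cluster tilting object with acyclic quiver $Q$, is triangle equivalent to the cluster category of $Q$. The 2-Calabi–Yau duality and the cluster tilting property depend only on the linear category and its suspension. So Theorem B has the following consequence.

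**Corollary C.** *The hypothesis "algebraic" cannot be removed from the Keller–Reiten theorem. In characteristic $2$ there are counterexamples for every acyclic extended Dynkin quiver.*

Other triangulated categories without models were found by Muro–Schwede–Strickland [MSS], Rizzardo–Van den Bergh [RV], and Díaz Cabrera–Muro [DM1]. For the last example, the octahedral axiom was proved by He–Le [HL].

## 2. Proof of Theorem A

Put $G=K_0(\mathcal D)/(1-F)K_0(\mathcal D)$, and write $[X]\in G$ for the class of $X\in\mathcal D$. The first lemma is the classical truncation argument of Bass–Heller–Swan theory.

**Lemma 2.1.** *If $X\cong Y$ in $\mathcal D/F$, then $[X]=[Y]$.*

*Proof.* An isomorphism identifies the functors $\bigoplus_i\mathcal D(-,F^iX)$ and $\bigoplus_i\mathcal D(-,F^iY)$ on $\mathcal D$. The identification and its inverse are given by matrices with finitely many nonzero diagonals. Applying $F$ to an entry raises both of its indices by one.

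Let $X_{\ge n}$ and $Y_{\ge n}$ be the partial sums over $i\ge n$. They are direct summands of the same functor. Choose $N$ such that
$$X_{\ge n+N}\subset Y_{\ge n}\subset X_{\ge n-N}\qquad\text{for all }n.$$
Then $Y_{\ge n}/X_{\ge n+N}$ is a summand of the representable functor $X_{\ge n-N}/X_{\ge n+N}$. Since idempotents split, it is represented by an object $Q_n\in\mathcal D$. Moreover $Q_1\cong FQ_0$. Decomposing $Y_{\ge0}/X_{\ge N+1}$ in two ways gives
$$Q_0\oplus F^NX\cong Y\oplus Q_1 .$$
Hence $[X]=[Y]$. ∎

A *presentation* of $W\in\mathcal T$ is a distinguished triangle
$$W\xrightarrow{j}A\xrightarrow{\alpha}B\to\Sigma W$$
in which $A$ and $B$ are objects of $\mathcal D$. Its *index* is $[A]-[B]\in G$. The next lemma uses a variant of Higman's linearization trick.

**Lemma 2.2.** *Suppose $W$ has a presentation, and let $w:X\to W$ be a morphism with $X\in\mathcal D$. Then $W$ has a presentation of the same index with $jw=0$.*

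*Proof.* The *width* of a morphism of $\mathcal D/F$ is the cardinality of the smallest interval of integers containing the weights of its nonzero components. It suffices to decrease the width of $jw$ whenever $jw\neq0$.

Choose $r<s$ such that the weights of $\alpha$ lie in $[r,s]$. Put
$$\widetilde B=\bigoplus_{i=r}^sF^iB,\qquad A'=\bigoplus_{i=r+1}^sF^iB .$$
Then $\alpha=\rho a$. Here $a:A\to\widetilde B$ is the morphism of $\mathcal D$ formed by the components of $\alpha$, and $\rho:\widetilde B\to B$ is the sum of the canonical isomorphisms $F^iB\to B$ of $\mathcal D/F$.

Let $\kappa_0:A'\to\widetilde B$ be the inclusion. Let $\kappa_1:A'\to\widetilde B$ be given by the canonical isomorphisms $F^iB\to F^{i-1}B$. These are split monomorphisms of weights $0$ and $1$. With $\kappa=\kappa_0-\kappa_1$, the sequence
$$A'\xrightarrow{\kappa}\widetilde B\xrightarrow{\rho}B$$
is split exact, so it is part of a distinguished triangle of $\mathcal T$.

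Let $B'$ be a cone of $a$ in $\mathcal D$. It is also a cone of $a$ in $\mathcal T$. The octahedral axiom for $\alpha=\rho a$ gives a presentation
$$W\xrightarrow{j'}A'\to B'\to\Sigma W\qquad\text{with}\quad\kappa j'=aj .$$
Its index is $[A']-[\widetilde B]+[A]=[A]-[B]$.

Suppose $j'w\neq0$. Since $\kappa_0$ and $\kappa_1$ are monomorphisms, the width of $\kappa j'w$ is exactly one more than that of $j'w$. On the other hand, $\kappa j'w=ajw$ has width at most that of $jw$, because $a$ has weight $0$. So the width has decreased. ∎

**Lemma 2.3.** *Let $X\xrightarrow{w}W\to W'\to\Sigma X$ be distinguished, with $X\in\mathcal D$. If $W$ has a presentation of index $\gamma$, then $W'$ has one of index $\gamma-[X]$.*

*Proof.* By Lemma 2.2 we may assume $jw=0$. Then $w$ factors through the connecting map $\partial:\Sigma^{-1}B\to W$. Hence $(\partial,w):\Sigma^{-1}B\oplus X\to W$ is isomorphic to $(\partial,0)$, and its cone is $A\oplus\Sigma X$. The octahedral axiom for $X\to\Sigma^{-1}B\oplus X\to W$ gives a presentation $W'\to A\oplus\Sigma X\to B\to\Sigma W'$. ∎

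*Proof of Theorem A.* The objects of $\mathcal D/F$ are closed under shifts up to isomorphism, and forming extensions is associative. Hence every object of $\mathcal T$ is obtained from $0$ by finitely many steps $W\mapsto W'$ as in Lemma 2.3. So every object has a presentation. Rotating it proves the first assertion.

Suppose that $W$ has a presentation of index $\gamma$, and let $W\to A\to B\to\Sigma W$ be another presentation. Apply Lemma 2.3 first to $\Sigma^{-1}B\to W\to A$, and then to $A\xrightarrow{1}A\to0$. We obtain a presentation of $0$ of index $\gamma+[B]-[A]$. This index is zero by Lemma 2.1. Thus all presentations of $W$ have the same index, which we call $\chi(W)$.

Let $W_1\to W_2\to W_3\to\Sigma W_1$ be distinguished. Choose a presentation $W_1\to A\to B\to \Sigma W_1$, and let $V$ be the cone of the composite $\Sigma^{-1}B\to W_1\to W_2$. The octahedral axiom gives a distinguished triangle $A\to V\to W_3\to\Sigma A$. By Lemma 2.3,
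$$\chi(W_3)=\chi(V)-[A]=\chi(W_2)+[B]-[A]=\chi(W_2)-\chi(W_1).$$
So $\chi$ defines a homomorphism $K_0(\mathcal T)\to G$, and $\chi(X)=[X]$ for $X\in\mathcal D$. It is a left inverse of the surjection $G\to K_0(\mathcal T)$ induced by $\pi$. ∎

**Remark.** Idempotent completeness cannot be omitted. Let $\mathcal D\subset D^b(\operatorname{mod}k)$ consist of the complexes of even Euler characteristic, and take $F=\Sigma$. Then $G$ surjects onto $2\mathbb Z/4\mathbb Z$. But $\mathcal D/F$ is the category of even-dimensional vector spaces. A rank one endomorphism of $k^2$ has cone $k^2$, so $K_0(\mathcal D/F)=0$.

## 3. Twisting a triangulated structure

From now on $k$ is algebraically closed of characteristic $2$, so there are no signs.

Let $(\mathcal C,\Sigma,\mathcal S_0)$ be a Hom-finite, idempotent complete, $k$-linear triangulated category. Let $\mathcal A$ be the category of finitely presented contravariant functors on $\mathcal C$. We use these standard facts (see [N2, Chapter 5]):

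* $\mathcal A$ is a Hom-finite abelian Frobenius category.
* The Yoneda embedding identifies $\mathcal C$ with its projective-injective objects.
* Distinguished triangles give long exact sequences in $\mathcal A$.
* Every object of $\mathcal A$ is the image of a morphism of $\mathcal C$.

Write $\underline{\mathcal A}$ for the stable category. Let $\varepsilon$ be a natural endomorphism of its identity functor. A *lift of $\varepsilon$ along an exact sequence* is an endomorphism of the sequence whose component at each term $M$ represents $\varepsilon_M$. A *twist* of $M$ is an automorphism of $M$ in $\mathcal A$ representing $1+\varepsilon_M$.

For $h:Z\to\Sigma X$ and a twist $u$ of $\operatorname{im}h$, write $uh$ for the composite
$$Z\twoheadrightarrow\operatorname{im}h\xrightarrow{u}\operatorname{im}h\hookrightarrow\Sigma X.$$

Modifying triangles in this way goes back to Heller [H]. The lifting condition below is the criterion of He and Le [HL, Theorem B]; see also [DM2]. We include a direct proof of the case we need.

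**Proposition 3.1.** *Suppose that every $\varepsilon_M$ is nilpotent and that $\varepsilon$ lifts along every short exact sequence. Then the triangles $(f,g,uh)$, where $(f,g,h)\in\mathcal S_0$ and $u$ is a twist of $\operatorname{im}h$, form a triangulated structure on $(\mathcal C,\Sigma)$.*

*Proof.* We first prove:

(∗) *Every exact sequence $0\to M_1\to M_2\to M_3\to M_4\to0$ has an automorphism consisting of twists.*

Split the sequence at $I=\operatorname{im}(M_2\to M_3)$, and lift $\varepsilon$ along both halves. The two endomorphisms of $I$ differ by a map factoring through a projective. Write this difference as $pv$, where $p:M_2\to I$ is the projection and $v:I\to M_2$ factors through a projective. After adding $(0,vp,pv)$ to the first lift, the two lifts glue to a lift $e$ along the whole sequence.

Choose $N\geq1$ with $\varepsilon_{M_i}^N=0$ for all $i$. The algebra $k[e]$ is finite-dimensional. By the Chinese remainder theorem there is a polynomial $P(t)\equiv t\pmod{t^N}$ such that $P(e)$ is nilpotent. Then $1+P(e)$ proves (∗). Allowing zero terms, (∗) also covers shorter sequences, and shows that every object has a twist.

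*TR1.* This follows from the existence of twists and the naturality of $\varepsilon$.

*TR3.* Consider $(f,g,uh)$ and $(f',g',u'h')$ and a commutative square on $f,f'$. Complete it to a morphism of the untwisted triangles, with third component $z:Z\to Z'$. Let $\varphi:\operatorname{im}h\to\operatorname{im}h'$ be the induced map. By naturality, $u'^{-1}\varphi u-\varphi$ is stably zero. It is therefore the restriction of $h'v$ for some $v:\Sigma X\to Z'$. Replacing $z$ by $z+vh$ gives a morphism of the twisted triangles.

Twisted triangles are exact in $\mathcal A$. By TR3 and the five lemma, the twisted triangle on a given morphism is unique up to isomorphism. So we may choose convenient twists for the remaining axioms.

*TR2.* Apply (∗) to $0\to\operatorname{im}h\to\Sigma X\to\operatorname{im}\Sigma f\to0$, obtaining $(u,v,u')$. Then $(1,1,v)$ is an isomorphism
$$(g,h,u'\Sigma f)\cong(g,uh,\Sigma f).$$
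Together with TR2 for $\mathcal S_0$, this proves both directions of TR2.

*TR4.* Given composable morphisms $f,g$, choose an $\mathcal S_0$-octahedron. It consists of triangles
$$(f,i,i'),\qquad(gf,l,l'),\qquad(g,j,j'),\qquad(a,b,\Sigma i\circ j')$$
with $ai=lg$, $bl=j$, $l'a=i'$ and $j'b=\Sigma f\circ l'$. The images of $i',l',j'$ are the kernels of $\Sigma f,\Sigma(gf),\Sigma g$, respectively. Thus
$$0\to\operatorname{im}i'\hookrightarrow\operatorname{im}l'\xrightarrow{\Sigma f}\operatorname{im}j'\xrightarrow{\Sigma i}\operatorname{im}(\Sigma i\circ j')\to0$$
is exact. Choose $(u_1,u_2,u_3,u_4)$ by (∗). Then
$$(u_2l')a=u_1i',\qquad(u_3j')b=\Sigma f\circ(u_2l'),\qquad\Sigma i\circ(u_3j')=u_4(\Sigma i\circ j').$$
So the four twisted triangles form an octahedron. ∎

## 4. Construction of the structures $\mathcal S_c$

### 4.1. Data on the cluster category

Let $\mathbb X$ be a domestic or tubular weighted projective line [GL], with weights $(p_1,\dots,p_t)$, where $t\geq2$ and weights $1$ are allowed if $t=2$. Its homogeneous coordinates have degrees $\vec x_i$ with $p_i\vec x_i=\vec c$. The translation $\tau$ is the degree shift by $\vec\omega=(t-2)\vec c-\sum\vec x_i$.

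Put $\mathcal D=D^b(\operatorname{coh}\mathbb X)$, $F=\tau^{-1}\Sigma$ and $\mathcal C=\mathcal D/F$. The category $\mathcal C$ is Hom-finite and Krull–Schmidt, and each of its objects is isomorphic to a sheaf. Let $\mathcal S_0$ be Keller's structure [K]. Its suspension $\Sigma$ acts componentwise on morphisms. We need four further pieces of structure.

**The trace.** Serre duality on $\mathcal D$ has a trace $\mathcal D(X,\tau\Sigma X)\to k$, invariant under $\tau$ and $\Sigma$. Since $\tau\Sigma=F^{-1}\Sigma^2$, applying it to the component of weight $-1$ gives $\operatorname{tr}_X:\mathcal C(X,\Sigma^2X)\to k$. This is the usual 2-Calabi–Yau structure: for $a:X\to Y$ and $b:Y\to\Sigma^2X$,
$$\operatorname{tr}_X(ba)=\operatorname{tr}_Y(\Sigma^2a\circ b),\tag{1}$$
and this pairing is perfect.

**The Euler derivation.** Let $E$ multiply morphisms of weight $i$ by $i$, and let $E_2$ multiply them by $\binom i2$. Then
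$$E(ab)=E(a)b+aE(b),\qquad E_2(ab)=E_2(a)b+E(a)E(b)+aE_2(b).\tag{2}$$

**Scaling.** For $b\in k^\times$, let $G_b$ be the automorphism of $\mathcal C$ that fixes objects and multiplies morphisms of weight $i$ by $b^i$. It commutes with $\Sigma$ and $E$. It preserves $\mathcal S_0$, because the same formula defines an automorphism of the dg orbit category from which $\mathcal S_0$ is constructed.

**A natural transformation.** Fix
$$q=512,\qquad m=852=12\cdot71,\qquad\text{so that}\quad 5q+1-3m=5.$$
A large power of $2$ is chosen for use in Section 6.

The possible weight types are $(p,p')$, $(2,2,p)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Each satisfies $\sum\lfloor12/p_i\rfloor\ge12(t-2)$. Hence there is a monomial of degree $-12\vec\omega$ in the coordinates.

Multiplication by its 71st power is a natural transformation $1\to\tau^{-m}=F^m\Sigma^{-m}$ commuting with $F$. It therefore defines a natural transformation of weight $m$,
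$$s:1_{\mathcal C}\to\Sigma^{-m}.$$

### 4.2. Helices

Call a complex over $\mathcal C$ *acyclic* if it is exact in $\mathcal A$. For acyclic complexes $X,Y$, let $\mathcal K^i(X,Y)$ be the space of homotopy classes of chain maps of degree $i$. Put $Z^nX=\ker d^n\in\mathcal A$. As for any Frobenius category, $Z^n$ is an equivalence from the homotopy category of acyclic complexes of projectives to $\underline{\mathcal A}$. In particular, each $\mathcal K^i(X,Y)$ is finite-dimensional.

A *helix* is the acyclic complex obtained by unrolling a triangle of $\mathcal S_0$. Thus $X^{n+3}=\Sigma X^n$ and $d^{n+3}=\Sigma d^n$. Every object of $\mathcal A$ is isomorphic to $Z^0X$ for a helix $X$. By TR3, every chain map between helices is homotopic to a *periodic* one, meaning that $a^{n+3}=\Sigma a^n$.

For a helix $X$ and a chain map $\phi:X\to X$ of degree $5$, define
$$\operatorname{Tr}(\phi)=\operatorname{tr}_{X^0}(\phi^1d^0).$$
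This makes sense because $X^6=\Sigma^2X^0$. The next lemma is a form of Auslander–Reiten duality.

**Lemma 4.1.** *$\operatorname{Tr}$ is homotopy invariant. For helices $X,Y$, the pairing*
$$\mathcal K^i(X,Y)\times\mathcal K^{5-i}(Y,X)\to k,\qquad(a,b)\mapsto\operatorname{Tr}(ba),$$
*is perfect, and $\operatorname{Tr}(ba)=\operatorname{Tr}(ab)$.*

*Proof.* For every graded map $\psi$ of degree $5$, equation (1) gives $\operatorname{tr}_{X^n}(\psi d)=\operatorname{tr}_{X^{n+1}}(d\psi)$. So for a chain map $\phi$, the number $\operatorname{tr}_{X^n}(\phi d)$ is independent of $n$. If $\phi=dy+yd$, it equals $\operatorname{tr}(dyd)=\operatorname{tr}(ddy)=0$.

For symmetry, take $a$ periodic. Then (1) gives
$$\operatorname{Tr}(ba)=\operatorname{tr}_{X^0}(bda)=\operatorname{tr}_{Y^i}(abd)=\operatorname{Tr}(ab).$$

By symmetry and shifting, it remains to detect a nonzero class $a$ of degree $0$. Since $Z^1a$ is stably nonzero, $a^1d^0$ does not belong to the subspace $d^0\,\mathcal C(X^1,Y^0)\,d^0$. By (1) there is $\beta:Y^1\to X^6$ that annihilates this subspace and satisfies $\operatorname{tr}(\beta a^1d^0)\ne0$. The first condition means $d^6\beta d^0=0$. Thus $\beta$ maps $Z^1Y$ into $Z^6X$, and so extends to a chain map $b$ of degree $5$. Then $\operatorname{Tr}(ba)\ne0$. ∎

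Call a family of classes in the algebras $\mathcal K^*(X,X)$ *central* if it commutes with all classes in $\mathcal K^*(X,Y)$. We have two central families.

* For any acyclic complex, put $\eta=E(d)$. Applying (2) to $d^2=0$ shows that $\eta$ is a chain map of degree $1$ and that $\eta^2$ is null-homotopic. Applying $E$ to $ad=da$ shows that $E(a)$ is a homotopy between $a\eta$ and $\eta a$. So $\eta$ is central.
* On a helix, the maps $s:X^n\to\Sigma^{-m}X^n=X^{n-3m}$ form a chain map of degree $-3m$. By naturality it commutes with periodic chain maps. So $s$ is central on helices.

### 4.3. The endomorphism $\varepsilon$

For a helix $X$ and $\phi\in\mathcal K^5(X,X)$, put
$$L(\phi)=\operatorname{Tr}(s\,\eta\,\phi^{q})^{1/q}.$$
The argument of $\operatorname{Tr}$ has degree $5$ by the choice of $q$ and $m$. This construction is modelled on Külshammer's maps on the centre of a symmetric algebra [Kü].

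The function $L$ is $k$-linear. Homogeneity is clear. For additivity, expand $(\phi+\psi)^q$. The mixed words fall into orbits of even size under cyclic rotation. Words in one orbit contribute equally, by Lemma 4.1 and the centrality of $s\eta$. Finally, taking $q$-th roots is additive.

The same cyclic symmetry gives $L(ab)=L(ba)$ for $a\in\mathcal K^i(X,Y)$ and $b\in\mathcal K^{5-i}(Y,X)$.

By Lemma 4.1 there is a unique $\varepsilon_X\in\mathcal K^0(X,X)$ with
$$\operatorname{Tr}(\varepsilon_X\phi)=L(\phi)\qquad\text{for all }\phi\in\mathcal K^5(X,X).\tag{3}$$
This family is central, because
$$\operatorname{Tr}(a\varepsilon_Xb)=L(ba)=L(ab)=\operatorname{Tr}(\varepsilon_Yab).$$
Through $Z^0$ it defines a natural endomorphism $\varepsilon$ of the identity of $\underline{\mathcal A}$.

**Lemma 4.2.** *Every $\varepsilon_X$ is nilpotent.*

*Proof.* Let $J$ be the radical of $\mathcal K^0(X,X)$. For any $\phi\in\mathcal K^5(X,X)$, the element $s\eta\phi^{q-1}$ lies in the square-zero ideal $\eta\,\mathcal K^{-1}(X,X)$, hence in $J$. So $L$ vanishes on $J^\perp$. Therefore $\varepsilon_X\in J^{\perp\perp}=J$. ∎

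**Lemma 4.3.** *$\varepsilon$ lifts along every short exact sequence $0\to M'\to M\to M''\to0$ in $\mathcal A$.*

*Proof.* Choose helices with $Z^0X'=M'$ and $Z^0X''=M''$. The extension class is represented by a map $Z^{-1}X''\to Z^0X'$. Extend this map to a commutative square from $X''^{-2}\to X''^{-1}$ to $X'^{-1}\to X'^0$.

By [N1, Theorem 1.8], any such square extends to a morphism of distinguished triangles whose mapping cone is distinguished. We obtain a periodic chain map $\delta:X''\to X'$ of degree $1$ and a helix
$$X=X'\oplus X'',\qquad d=\begin{pmatrix}d'&\delta\\0&d''\end{pmatrix}.$$
We form the direct sums in $\mathcal D$, so that $E$ acts entrywise on matrices. Let $i:X'\to X$ and $p:X\to X''$ be the inclusion and projection. Applying $Z^0$ recovers the given extension up to isomorphism. It therefore suffices to represent $\varepsilon_X$ by an upper triangular chain map whose diagonal entries represent $\varepsilon_{X'}$ and $\varepsilon_{X''}$.

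Choose representatives $e',e''$ of the last two classes. By centrality, $e'\delta+\delta e''=d'w+wd''$ for some $w$. Thus
$$e=\begin{pmatrix}e'&w\\0&e''\end{pmatrix}$$
is a chain map. We claim that
$$e-\varepsilon_X\in i\,\mathcal K^0(X'',X')\,p.$$
This will finish the proof, since we can then correct the upper right entry of $e$.

By Lemma 4.1, the annihilator of this subspace consists of the $\phi\in\mathcal K^5(X,X)$ for which $p\phi i$ is null-homotopic. We must show that $\operatorname{Tr}(e\phi)=L(\phi)$ for each such $\phi$.

Write $p\phi i=d''y+yd'$. After changing $\phi$ by the homotopy $\left(\begin{smallmatrix}0&0\\y&0\end{smallmatrix}\right)$, we may assume that $\phi$ is upper triangular. Let $\phi',\phi''$ be its diagonal entries. The maps $d,e,\eta,s$ are also upper triangular. By (1), the trace of a matrix is the sum of the traces of its diagonal entries. Hence $L(\phi)^q=L(\phi')^q+L(\phi'')^q$. Taking $q$-th roots,
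$$L(\phi)=L(\phi')+L(\phi'')=\operatorname{Tr}(e'\phi')+\operatorname{Tr}(e''\phi'')=\operatorname{Tr}(e\phi).\qquad∎$$

For $c\in k$, define $\mathcal S_c$ by applying Proposition 3.1 to $c\varepsilon$. For $c=0$ this recovers Keller's structure.

A helix coming from a triangle of $\mathcal D$ has differentials of weight $0$. For it and for its shifts, $\eta=0$ and hence $\varepsilon=0$. The identity is then a twist, so the triangle belongs to every $\mathcal S_c$. This proves parts 1 and 2 of Theorem B.

## 5. The structures are distinct

Choose a point of $\mathbb X$ at which no coordinate vanishes. The sheaves supported there form a tube equivalent to the category of finite length $k[[x]]$-modules. On this tube $s$ is invertible, and a Laurent monomial in the coordinates identifies $\tau$ with the identity. So the corresponding full subcategory of $\mathcal C$ is the orbit category of the derived category of the tube under $\Sigma$.

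Let $U=k[[x]]/(x^2)$. Then
$$R:=\mathcal C(U,U)=\operatorname{Ext}^*(U,U)=k[x,\xi]/(x^2,\xi^2),$$
where $x$ has weight $0$ and $\xi$ has weight $1$. Also
$$N:=\mathcal C(\Sigma U,U)=R\nu,$$
where $\nu$ is the canonical isomorphism. It has weight $1$ and satisfies $\nu\circ\Sigma r=r\nu$ for $r\in R$.

For $b\in k^\times$ put
$$d_b=x+b\xi=G_b(d_1).$$
In characteristic $2$ we have $d_b^2=0$. Let $P_b$ be the complex with $U$ in every degree and all differentials equal to $d_b$.

**Lemma 5.1.** *$P_b$ is acyclic.*

*Proof.* Let $W$ be an indecomposable sheaf. Then $\mathcal C(W,U)=\operatorname{Hom}(W,U)\oplus\operatorname{Ext}^1(W,U)$.

If $W$ is not the simple object of the tube, both summands are free $k[x]/(x^2)$-modules, possibly zero. The Ext terms form a subcomplex of $\mathcal C(W,P_b)$, and the differential acts as $x$ on this subcomplex and on the quotient. Both are exact.

If $W$ is the simple object, both summands are one-dimensional and $x$ acts as zero. Restriction $\operatorname{Ext}^1(U,U)\to\operatorname{Ext}^1(W,U)$ along $W\hookrightarrow U$ is onto. So $\xi$ maps the first summand onto the second, and the complex is again exact. ∎

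Let $M_b=\operatorname{im}d_b=\ker d_b\in\mathcal A$. Every endomorphism of $M_b$ extends to $U$, and the annihilator of $d_b$ in $R$ is $d_bR$. A stably zero endomorphism is the restriction of some $d_br$, so it is zero. Thus
$$\underline{\operatorname{End}}(M_b)=R/d_bR=k[\xi]/(\xi^2).$$

**Lemma 5.2.** *There is $\lambda\in k^\times$ such that $\varepsilon_{M_b}=\lambda\,b^{171/512}\,\xi$ for all $b\in k^\times$.*

*Proof.* Let $X$ be a helix homotopy equivalent to $P_1$. Then
$$\mathcal K^*(X,X)\cong\big(k[\xi]/(\xi^2)\big)[\sigma^{\pm1}],$$
where $\sigma$ is the degree one map of $P_1$ whose components are identities. Under this identification $\eta=\xi\sigma$. The class of $s$ is invertible, because $s:P_1\to\Sigma^{-m}P_1$ is an isomorphism.

So $s\eta\sigma^{5q}$ is nonzero and is annihilated by $\xi$. Perfectness of the pairing forces $\operatorname{Tr}(s\eta\sigma^{5q})\ne0$. Hence $L(\sigma^5)\neq0$ and $\varepsilon_X\neq0$. By Lemma 4.2, $\varepsilon_{M_1}=\lambda\xi$ with $\lambda\ne0$.

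Next, $\operatorname{tr}\circ G_b=b^{-1}\operatorname{tr}$ and $G_b(s)=b^ms$. Therefore
$$L(G_b\phi)=b^{-(m+1)/q}L(\phi).$$
By (3), $\varepsilon_{G_bX}=b^{1-(m+1)/q}\,G_b(\varepsilon_X)$. Since $G_b(\xi)=b\xi$, the resulting exponent is $2-853/512=171/512$. ∎

For a triangulated structure on $\mathcal C$, the Toda bracket $\langle d_b,d_b,d_b\rangle$ is defined as follows. Take a distinguished triangle $U\xrightarrow{d_b}U\xrightarrow{g}Z\xrightarrow{h}\Sigma U$. Choose $a:Z\to U$ and $\beta:\Sigma U\to U$ with
$$ag=d_b,\qquad\beta h=d_ba .$$
The bracket is the class of $\beta$ modulo $d_bN+N\Sigma d_b=d_bN$. The space $N/d_bN$ has basis $\nu,\xi\nu$. Let $T_c(b)\in k$ be the coefficient of $\xi\nu$ in the bracket for $\mathcal S_c$.

**Proposition 5.3.** *There is $\theta\in k^\times$ such that*
$$T_c(b)-T_0(b)=c\,\theta\,b^{683/512}\qquad(c\in k,\ b\in k^\times).\tag{4}$$
*In particular, the structures $\mathcal S_c$ are pairwise distinct.*

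*Proof.* First use $\mathcal S_0$. The maps $a$ and $\beta$ give a morphism from $0\to\operatorname{coker}d_b\to Z\to\Sigma M_b\to0$ to $0\to M_b\to U\to M_b\to0$. It is invertible on the left terms, and the middle terms are projective-injective. So $\beta$ induces a stable isomorphism $\Sigma M_b\to M_b$. Hence the coefficient of $\nu$ in $\beta$ is nonzero.

Call this coefficient $\mu$ when $b=1$. Applying $G_b$ shows that it equals $\mu b$ in general.

Put $u=1+c\lambda b^{171/512}\xi\in R$, so that $u^2=1$. By Lemma 5.2 and naturality with respect to $\nu$, the map $\Sigma u=\nu^{-1}u\nu$ represents $1+c\varepsilon$ on $\operatorname{im}h=\Sigma M_b$. Thus $(d_b,g,\Sigma u\circ h)\in\mathcal S_c$. The new bracket is represented by $\beta\circ(\Sigma u)^{-1}=u\beta$. This gives (4) with $\theta=\lambda\mu$. ∎

## 6. The twisted structures have no model

In a category with a model, these Toda brackets are cubic in the following sense.

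**Lemma 6.1.** *Let $\mathcal R$ be an $E_1$-ring spectrum, $\Lambda$ a free abelian group of finite rank, and $v:\Lambda\to\pi_0\mathcal R$ a homomorphism. Suppose that $v(a)^2=0$ and $v(a)v(a')v(a'')=0$ for all $a,a',a''\in\Lambda$. Let $\Gamma^i\subset\Lambda^{\otimes i}$ be the subgroup of symmetric tensors. Then there is a homomorphism $\gamma:\Gamma^3\to\pi_1\mathcal R$ with*
$$\gamma(a\otimes a\otimes a)\in\langle v(a),v(a),v(a)\rangle\qquad\text{for all }a\in\Lambda.$$

*Proof.* Let $W$ and $W_2$ be finite sums of sphere spectra with $\pi_0W=\Lambda$ and $\pi_0W_2=\Gamma^2$. Realize $v$ by a map $W\to\mathcal R$, and the inclusion of $\Gamma^2$ by a map $W_2\to W\otimes W$. The group $\Gamma^2$ is generated by the tensors $a\otimes a$. So the composite $W_2\to W\otimes W\xrightarrow{v^2}\mathcal R$ is null. Fix a null-homotopy $H$.

Let $\Pi$ be the homotopy pullback of
$$W_2\otimes W\longrightarrow W^{\otimes3}\longleftarrow W\otimes W_2 .$$
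The map $v^3$ and the null-homotopies $H\cdot v$ and $v\cdot H$ give a map from this diagram to $0\to\mathcal R\leftarrow0$. Hence they give a map $\Pi\to\Omega\mathcal R$. Since $(\Gamma^2\otimes\Lambda)\cap(\Lambda\otimes\Gamma^2)=\Gamma^3$, there is an exact sequence
$$\pi_1W^{\otimes3}\to\pi_0\Pi\to\Gamma^3\to0 .$$
The map $v^3$ is null by hypothesis. So $\pi_0\Pi\to\pi_1\mathcal R$ factors through a homomorphism $\gamma$ on $\Gamma^3$.

Represent $a$ by a map from the sphere spectrum to $W$, and choose a lift of $a\otimes a$ to $W_2$, together with a homotopy. Tensoring this lift with $a$ on either side gives a point of $\Pi$ over $a^{\otimes3}$. The lift and $H$ also give a null-homotopy $H_a$ of $v(a)^2$. The image of our point in $\Omega\mathcal R$ is the loop formed by $H_a\cdot v(a)$ and $v(a)\cdot H_a$. By definition, its class belongs to the Toda bracket. ∎

*Proof of Theorem B, part 3.* Choose $y_0,\dots,y_5\in k$. For $a=(a_1,\dots,a_5)\in\{0,1\}^5$, put
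$$y(a)=y_0+\sum_{i=1}^5a_iy_i,\qquad b(a)=y(a)^{512}=y_0^{512}+\sum_{i=1}^5a_iy_i^{512}.$$
We have $683=1+2+8+32+128+512$. So, as a polynomial in the $y_i$, the sum $\sum_ay(a)^{683}$ contains the monomial
$$y_0\,y_1^2\,y_2^8\,y_3^{32}\,y_4^{128}\,y_5^{512}$$
with coefficient $1$; only $a=(1,\dots,1)$ contributes to it. Since $k$ is infinite, we can choose the $y_i$ so that every $y(a)$ is nonzero and
$$\sum_a y(a)^{683}\ne0.\tag{5}$$

Suppose $(\mathcal C,\mathcal S_c)$ has a model. The endomorphism ring spectrum $\mathcal R$ of $U$ then has $\pi_0\mathcal R=R$ and $\pi_1\mathcal R=N$, and its triple Toda brackets agree with those of $\mathcal S_c$.

Apply Lemma 6.1 with $\Lambda=\mathbb Z^6$ and
$$v(e_0)=x+y_0^{512}\xi,\qquad v(e_i)=y_i^{512}\xi\quad(1\le i\le5).$$
The hypotheses hold because all squares and all triple products of elements of $kx+k\xi$ vanish. Since $v(e_0+\sum a_ie_i)=d_{b(a)}$, the bracket of $d_{b(a)}$ is represented by
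$$\big(Q_0(a)+Q_1(a)x+Q_2(a)\xi+Q_3(a)x\xi\big)\nu$$
for polynomials $Q_j\in k[a_1,\dots,a_5]$ of degree at most $3$.

Modulo $d_b$ we have $x\equiv b\xi$ and $x\xi\equiv0$. Therefore
$$T_c(b(a))=b(a)Q_1(a)+Q_2(a),$$
which is a polynomial of degree at most $4$ in five variables. Each of its monomials omits a variable. In characteristic $2$ it follows that
$$\sum_{a\in\{0,1\}^5}T_c(b(a))=0 .$$

Keller's structure has a model, so the same equation holds for $T_0$. Subtracting and using (4) gives $c\,\theta\sum_ay(a)^{683}=0$. By (5), $c=0$. This completes the proof of Theorem B. ∎
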